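\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\un}{\underline\nu}
\newcommand{\on}{\overline\nu}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}

\title[The full range of well-posedness for KPB-II]{The full range of well-posedness for the Kadomtsev--Petviashvili--Burgers (KPB-II) equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the anisotropic Sobolev spaces $H^{s_1,s_2}(\R^2)$ in which the KPB-II equation has a smooth flow map. For $s_2\ge0$ the equation is globally and analytically well-posed if
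$s_1\ge\max(-\frac12-\frac32s_2,\,-\frac34-\frac12s_2,\,-1)$ and $(s_1,s_2)\neq(-1,\frac12)$. For all other pairs with $s_2\geq0$ we prove norm inflation. For $s_2<0$ the flow map is not $C^2$.
\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions of the Kadomtsev--Petviashvili--Burgers equation
\begin{equation}\label{KPB}
(u_t+u_{xxx}-u_{xx}+uu_x)_x+u_{yy}=0,\qquad u(0,x,y)=\phi(x,y),
\end{equation}
with $\phi\in H^{s_1,s_2}(\R^2)$. It describes weakly transverse long waves that are damped in their direction of propagation. Removing $u_{xx}$ gives the KP-II equation, and removing $u_{yy}$ gives the KdV--Burgers equation.

For KP-II, Bourgain \cite{Bo} proved global well-posedness in $L^2$. Local well-posedness is due to Hadac \cite{Ha} for $s_1>-\frac12$, $s_2\ge0$, and to Hadac, Herr and Koch \cite{HHK} in the critical space $H^{-1/2,0}$. Carles \cite{Ca} recently obtained norm inflation when $s_1,s_2\le0$ and $s_1+2s_2<-1$. For KdV--Burgers, Molinet and Vento \cite{MV} showed that $H^{-1}(\R)$ is the exact threshold.

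For \eqref{KPB}, Molinet and Ribaud \cite{MR} proved global well-posedness in $L^2$. Kojok \cite{Ko} extended this to $s_1>-\frac12$, $s_2\geq0$, and showed that the flow map is not $C^2$ in $H^{s_1,0}$ for $s_1<-\frac12$. Darwich \cite{Da} treated KPB-I in $H^{s_1,0}$, $s_1>-\frac12$. To our knowledge, Kojok's results are still the best available for \eqref{KPB}.

In this paper we settle the problem for every $s_2\geq0$. The endpoint space $H^{-1/2,0}$ is included, for data of any size. Moreover $-\frac12$ is not the threshold once $s_2>0$: regularity in $y$ can be traded for regularity in $x$, down to $s_1=-1$. The boundary of the region of well-posedness is a broken line through $(-\frac12,0)$, $(-\frac78,\frac14)$ and $(-1,\frac12)$. It meets the KP-II scaling line $s_1+2s_2=-\frac12$ only at the first of these points. Its first segment comes from the cubic self-interaction of a wave packet. The rest comes from the generation of low frequencies by high ones.

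We use the function spaces and the bilinear Strichartz estimate of \cite{HHK}, and at $(-\frac12,0)$ our main estimate is a variant of theirs. To go below $-\frac12$ we add two ingredients. First, a piece of the solution with frequency $M$ and modulation $M\nu^2$ is weighted as if it had frequency $\nu$. (Weakening the norm at high modulations is an idea found in \cite{BT,MV}.) Second, damped free waves of small transverse frequency satisfy an improved bilinear estimate. The ill-posedness proofs draw on the iteration argument of Bejenaru and Tao \cite{BT}, on the high-to-low examples of \cite{MV,Ca}, and on the wave packet and small dispersion methods of Christ, Colliander and Tao \cite{CCT1,CCT2}. The formal reduction of KP to the Davey--Stewartson system is classical \cite{ZK}.

Section \ref{s2} contains the notation and the main results. Linear estimates are proved in Section \ref{s3}, Strichartz and multilinear estimates in Section \ref{s4}, and the bilinear estimates in Section \ref{s5}. Well-posedness is proved in Section \ref{s6} and ill-posedness in Section \ref{s7}.

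\section{Notations and main results}\label{s2}

We write $A\ls B$ for $A\le CB$, and $A\sim B$ if also $B\ls A$. Let $\zeta=(\xi,\eta)$,
$\|\phi\|_{H^{s_1,s_2}}=\|\langle\xi\rangle^{s_1}\langle\eta\rangle^{s_2}\hat\phi\|_{L^2}$ and $H^\infty=\bigcap H^{s_1,s_2}$. In mixed norms such as $L^4L^\infty$, the first exponent refers to $t$ and the second to $(x,y)$. Put $\omega(\zeta)=\xi^3-\eta^2/\xi$, and let $S(t)$ and $W(t)$ be the multipliers $e^{it\omega}$ and $e^{it\omega-t\xi^2}$. Equation \eqref{KPB} is understood as
\begin{equation}\label{Duh}
u(t)=W(t)\phi-\frac12\int_0^tW(t-t')\partial_x(u^2(t'))\,dt'.
\end{equation}
This makes sense on the Fourier side whenever $u\in L^2_{t,x,y}$. For $\zeta=\zeta_1+\zeta_2$ we have
\begin{equation}\label{res}
\Omega:=\omega(\zeta_1)+\omega(\zeta_2)-\omega(\zeta)=-\frac{\xi_1\xi_2}{\xi}\Big(3\xi^2+\Big(\frac{\eta_1}{\xi_1}-\frac{\eta_2}{\xi_2}\Big)^2\Big).
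\end{equation}

We take from \cite{Ko} that for $s_1>-\frac12$, $s_2\ge0$ and every $T>0$, \eqref{Duh} has an analytic flow map from $H^{s_1,s_2}$ to $C([0,T];H^{s_1,s_2})$, with values in $L^2_{t,x,y}$. In particular, real data in $H^\infty$ have solutions in $C(\R_+;H^\infty)$. We call this the \emph{smooth flow}. Define
\[
\cR=\big\{s_2\ge0,\ \ 2s_1+3s_2\ge-1,\ \ 2s_1+s_2\ge-\tfrac32,\ \ s_1\ge-1\big\}\setminus\big\{(-1,\tfrac12)\big\}.
\]

\begin{theorem}\label{Th1}
Let $(s_1,s_2)\in\cR$ and $T>0$. The smooth flow has a unique continuous extension from $H^{s_1,s_2}$ to $C([0,T];H^{s_1,s_2})$. This extension is real-analytic. Its values belong to $L^2([0,T]\times\R^2)$ and solve \eqref{Duh}. If $s_1\le-\frac12$ and $T=T(\phi)$ is small, then $u$ belongs to the class $X_T$ of Section \ref{s5} and is the only solution in that class.
\end{theorem}

\begin{theorem}\label{Th2}
Let $(s_1,s_2)\notin\cR$.
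\begin{enumerate}
\item If $s_2\ge0$, then for every $\eps>0$ there are a real $\phi\in H^\infty$ and $t\in(0,\eps)$ with $\|\phi\|_{H^{s_1,s_2}}<\eps$ and $\|u(t)\|_{H^{s_1,s_2}}>1/\eps$.
\item If $s_2<0$, then for no $T>0$ does the smooth flow extend to a $C^2$ map from a neighbourhood of $0$ in $H^{s_1,s_2}$ to $C([0,T];H^{s_1,s_2})$.
\end{enumerate}
\end{theorem}

We do not decide whether mere continuity fails for all $s_2<0$.

\subsection*{Projections and the spaces $U^p$, $V^2$}
The letters $M,N,K,\nu$ denote dyadic numbers $\geq1$. Let $P_N$ be the sharp projection on $N\le|\xi|<2N$, or on $|\xi|<2$ if $N=1$. Let $\Pi_K$ be the same projection in $\eta$. With $\sigma=\tau-\omega(\zeta)$, let $Q_{\le L}$ be the multiplier $q(\sigma/L)$, where $q\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. Put $Q_{>L}=1-Q_{\le L}$.

The space $U^p$ has atoms $\sum\one_{I_k}(t)S(t)\phi_k$, with disjoint intervals $I_k$ and $\sum\|\phi_k\|_{L^2}^p\le1$. The space $V^2$ consists of the right-continuous $f$, vanishing at $-\infty$, such that $S(-t)f(t)$ has finite $2$-variation in $L^2$. We use the following facts from \cite[Section 2]{HHK}.
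\begin{itemize}
\item[(F1)] $U^2\subset V^2\subset U^4\subset L^\infty L^2$, and $Q_{\le L}$ is uniformly bounded on $U^2$ and $V^2$. Moreover $\|Q_{>L}f\|_{L^2}\ls L^{-1/2}\|f\|_{V^2}$ and $\|Q_{\le L}f\|_{U^2}\ls L^{1/2}\|f\|_{L^2}$.
\item[(F2)] If $\|f\|_{V^2}\le1$, then $f=\sum_{n\ge0}f_n$ with $\|f_n\|_{U^2}\ls1$ and $\|f_n\|_{L^\infty L^2}\ls2^{-n}$.
\item[(F3)] $\|f\|_{L^4}\ls\|f\|_{V^2}$. For $M\le N$, $\|P_Mf\,P_Nf'\|_{L^2}\ls(M/N)^{1/2}\|f\|_{U^2}\|f'\|_{U^2}$. The same holds with $V^2$ norms and an extra factor $\log^2(2N/M)$.
\end{itemize}
(For $M=1$, (F3) follows by summing the estimates of \cite{HHK} over the dyadic frequencies below $1$.)

\subsection*{Blocks}
Put $\|f\|_{V_N}=N^{-1/2}\|f\|_{V^2}+N^{1/2}\|f\|_{L^2}$. A \emph{block of index} $\nu$ is a function of one of three kinds. We ignore absolute constants in the normalizations.
\begin{itemize}
\item A \emph{wave} is $f=\one_I(t)S(t)\phi$ with $|I|\le\nu^{-2}$, $\phi=P_\nu\phi$ and $\|\phi\|_{L^2}\le\nu^{1/2}$.
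\item A \emph{near block} is $f=P_\nu f$ with Fourier support in $|\sigma|\le2\nu^3$ and $\|f\|_{V_\nu}\le1$.
\item A \emph{far block} is $f=\sum_{M<\nu}P_Mf$ with $\|f\|_{L^2}\le\nu^{-1}$, where $P_Mf$ has Fourier support in $M\nu^2/4\le|\sigma|\le2M\nu^2$.
\end{itemize}
We call $f$ \emph{regular} if $\|P_Mf\|_{U^2}\ls M^{1/2}$ for all $M$. By (F1), waves and far blocks are regular, and every block satisfies
\begin{equation}\label{basic}
\|P_Mf\|_{V_M}\ls1,\qquad\|f\|_{L^2}\ls\nu^{-1/2},\qquad\|f\|_{L^\infty L^2}\ls\nu^{1/2}.
\end{equation}
Each class of blocks is stable under $\Pi_K$, time translation and complex conjugation.

Let $0\le\alpha\le\frac12$. The space $E^\alpha$ consists of the sums $\sum_\nu\nu^\alpha c_\nu f_\nu$, where $f_\nu$ is an average of blocks of index $\nu$ with respect to a probability measure. Its norm is $\inf\|c\|_{\ell^2}$. These sums converge in $L^2$. The space $A^\alpha$ is defined in the same way using waves only.

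Any $z\in L^2(\R^3)$ equals $\sum_\nu(z^n_\nu+z^f_\nu)$, where
\[
z_\nu^n=Q_{\le\nu^3}P_\nu z,\qquad z^f_\nu=\sum_{M<\nu}(Q_{\le M\nu^2}-Q_{\le M\nu^2/4})P_Mz.
\]
The Banach space $Z^\alpha$ consists of those $z$ for which each $P_\nu z$ is continuous in $t$ and
\[
\|z\|_{Z^\alpha}^2=\sum_\nu\nu^{-2\alpha}\Big(\|z_\nu^n\|_{V_\nu}^2+\nu^2\|z_\nu^f\|_{L^2}^2+\nu^{-1}\|P_\nu z\|_{L^\infty L^2}^2\Big)<\infty.
\]
For $Y\in\{A,E,Z\}$ put $Y^{\alpha,0}=Y^\alpha$, and for $\beta>0$ put $\|u\|_{Y^{\alpha,\beta}}^2=\sum_KK^{2\beta}\|\Pi_Ku\|_{Y^\alpha}^2$. Then
\begin{equation}\label{emb}
A^{\alpha,\beta},\,Z^{\alpha,\beta}\subset E^{\alpha,\beta}\cap L^\infty H^{-\frac12-\alpha,\beta},\qquad E^{\alpha,\beta}\subset L^2H^{0,\beta},
\end{equation}
and elements of $Z^{\alpha,\beta}$ are continuous with values in $H^{-\frac12-\alpha,\beta}$.

Finally, set
\begin{gather*}
\cL^{-1}F(t)=\int_{-\infty}^te^{t'-t}W(t-t')F(t')\,dt',\\
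B(u,v)=-\tfrac12\cL^{-1}\partial_x(uv),\qquad h_\phi=\one_{t\ge0}\,e^{-t}W(t)\phi.
\end{gather*}
For $u$ vanishing on $t<0$, \eqref{Duh} is equivalent to
\begin{equation}\label{Duh2}
u=h_\phi+B(u,u)+\cL^{-1}u.
\end{equation}

\section{Linear estimates}\label{s3}

In this section $\lambda=1+\xi^2$. On the range of $P_\nu$ we have $\nu^2\le\lambda\le5\nu^2$.

\begin{proposition}\label{free}
We have $\|h_\phi\|_{A^{\alpha,\beta}}\ls\|\phi\|_{H^{-1/2-\alpha,\beta}}$, and the same bound holds for $\one_{[0,T]}h_\phi$. Moreover $\|\cL^{-1}G\|_{A^0}\ls\|G\|_{L^1H^{-1/2,0}}$.
\end{proposition}

\begin{proof}
Write $P_\nu h_\phi=\int_0^\infty\one_{[0,t']}(t)S(t)\lambda e^{-t'\lambda}P_\nu\phi\,dt'$ and cut $[0,t']$ into at most $1+\nu^2t'$ intervals of length $\le\nu^{-2}$. This represents $P_\nu h_\phi$ as an integral of waves of total weight $\ls\nu^{-1/2}\|P_\nu\phi\|_{L^2}$. The last bound follows from $\cL^{-1}G=\int h_{G(t')}(\cdot-t')\,dt'$.
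\end{proof}

\begin{proposition}\label{dual}
Let $F\in L^2(\R^3)$, $|m(\xi)|\le\langle\xi\rangle$ and $z=\cL^{-1}m(D_x)F$. Then
\[
\|z_\nu^n\|_{V_\nu}+\nu\|z_\nu^f\|_{L^2}+\nu^{-1/2}\|P_\nu z\|_{L^\infty L^2}\ls\sup_f\Big|\int Ff\Big|,
\]
where $f$ runs over the regular blocks of index $\nu$.
\end{proposition}

\begin{proof}
The symbol $m/(i\sigma+\lambda)$ is $O(\nu^{-2})$ on the Fourier support of $z^f_\nu$. This gives the second term.

Next, $p(t)=S(-t)P_\nu z(t)$ solves $p'+\lambda p=G$, where $G=S(-t)m(D_x)P_\nu F$. Let $I_j=\nu^{-2}[j,j+1)$ and $g_j=\sup_{I\subset I_j}\|\int_IG\|_{L^2}$, the supremum being over intervals. Integrating by parts on each $I_i$ gives
\begin{equation}\label{conv}
\sup_{I_j}\|p\|_{L^2}\ls\sum_{i\le j}e^{i-j}g_i.
\end{equation}
By duality $\nu^{-1/2}g_i\ls\sup|\int Ff|$ over waves $f$. This gives the third term.

Let $\Sigma^2$ be the supremum of $\sum_k\|\int_{J_k}G\|^2_{L^2}$ over families of disjoint intervals $J_k$ of length $\le\nu^{-2}$. By \eqref{conv}, $\sum_j\sup_{I_j}\|p\|_{L^2}^2\ls\Sigma^2$. This controls $\nu^2\|p\|_{L^2}^2$. It also controls the sum of the squared increments of $p$ over disjoint intervals longer than $\nu^{-2}$. On a shorter interval $J$ the increment is $\int_JG-\int_J\lambda p$, so these intervals contribute $\ls\Sigma^2+\nu^2\|p\|_{L^2}^2$. Hence $\|P_\nu z\|_{V_\nu}\ls\nu^{-1/2}\Sigma$.

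Apply this with $F$ replaced by $Q_{\le\nu^3}F$ and dualize. The test functions are $Q_{\le\nu^3}\sum\one_{J_k}S(t)\phi_k$ with $\phi_k=P_\nu\phi_k$ and $\sum\|\phi_k\|_{L^2}^2\le\nu$. These are regular near blocks.
\end{proof}

Two consequences will be used. For $\beta\geq0$ and $0\le\alpha<\frac12$,
\begin{align}
\|\cL^{-1}m(D_x)F\|_{Z^{0,\beta}}&\ls\|F\|_{L^2H^{-1/2,\beta}},\label{lin1}\\
\|\cL^{-1}m(D_x)(vf)\|_{Z^\alpha}&\ls\|v\|_{L^2L^\infty}\|f\|_{E^\alpha}.\label{lin2}
\end{align}
For \eqref{lin1}, note that $|\int Ff|\ls\nu^{-1/2}\|P_\nu F\|_{L^2}$ for waves and near blocks, while $|\int Ff|\ls\nu^{-1/2}\|F\|_{L^2H^{-1/2,0}}$ for far blocks. For \eqref{lin2}, \eqref{basic} gives
$|\int vff'|\ls\|v\|_{L^2L^\infty}\min(\nu/\nu',\nu'/\nu)^{1/2}$ for blocks of indices $\nu,\nu'$, and Schur's test applies.

\section{Strichartz and multilinear estimates}\label{s4}

\begin{lemma}\label{Str}
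We have
\[
\|S(t)P_N\phi\|_{L^4L^\infty}\ls N^{3/4}\|\phi\|_{L^2},\qquad\|S(t)P_N\Pi_{\le K}\phi\|_{L^4L^\infty}\ls K^{1/2}N^{-1/4}\|\phi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Integrating first in $\eta$ shows that the kernel of $S(t)P_N$ is $O(N^{3/2}|t|^{-1/2})$. If $4K\le N^2$, then $|\omega_{\xi\xi}|\geq5N$ on the support of $P_N\Pi_{\le K}$. By van der Corput's lemma, the kernel of $S(t)P_N\Pi_{\le K}$ is then $O(K(N|t|)^{-1/2})$. Apply $TT^*$ and the Hardy--Littlewood--Sobolev inequality. If $4K>N^2$, the first estimate implies the second.
\end{proof}

\begin{lemma}\label{bil}
Let $M\le N$, $f=P_Mf$, $f'=P_Nf'$ and $\|f\|_{V_M},\|f'\|_{V_N}\ls1$. Put $\Lambda=1$ if both functions are regular, and $\Lambda=\log^2(2N/M)$ otherwise. Then $\|ff'\|_{L^2}\ls\Lambda M$. If one of the two is a wave $g=\Pi_{\le K}g$ of index $\nu\in\{M,N\}$, then also
\[
\|ff'\|_{L^2}\ls\Lambda M\Big(\frac{K}{\nu M^{1/2}}\Big)^{1/2}.
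\]
\end{lemma}

\begin{proof}
The first bound is (F3). For the second, Lemma \ref{Str} gives $\|g\|_{L^4L^\infty}\ls K^{1/2}\nu^{1/4}$, and the other factor is $O(1)$ in $L^4L^2$ by interpolation. This settles the cases $\nu=M$ and $M\ge cN$, where $c$ is a small constant.

So let $g=f'=\one_IS(t)\phi$ and $M<cN$. By the first bound we may assume $K\le NM^{1/2}$. We claim that for $\psi=P_M\psi$,
\begin{equation}\label{key}
\|\one_I\,S(t)\phi\;S(t)\psi\|_{L^2}\ls K^{1/2}M^{1/4}N^{-1}\|\phi\|_{L^2}\|\psi\|_{L^2}.
\end{equation}
For $M=1$ this is Bernstein's inequality. For $M\geq2$, majorize $\one_I$ by $|\chi(N^2(t-t_0))|$, where $\hat\chi$ is smooth and supported in $[-1,1]$. By Plancherel and Cauchy--Schwarz, it suffices to show that for fixed $(\tau,\zeta)$ the set
\[
\{\zeta_1:\ |\xi_1|\in[M,2M),\ |\xi_2|\in[N,2N),\ |\eta_2|<2K,\ |\Phi-\tau|\le N^2\}
\]
has measure $\ls KM^{1/2}$. Here $\zeta_2=\zeta-\zeta_1$ and $\Phi=\omega(\zeta_1)+\omega(\zeta_2)$. Fix $\eta_1$, which ranges over an interval of length $4K$. If $|\eta_1|\le MN$, then
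\[
\partial_{\xi_1}\Phi=3\xi_1^2+\eta_1^2/\xi_1^2-3\xi_2^2-\eta_2^2/\xi_2^2\le-N^2,
\]
so $\xi_1$ lies in a set of measure $O(1)$. If $|\eta_1|>MN$, then $|\partial_{\xi_1}^2\Phi|\ge2\eta_1^2/|\xi_1|^3-CN\gtrsim N^2/M$, so $\xi_1$ lies in a set of measure $O(M^{1/2})$. This proves \eqref{key}.

Applying \eqref{key} to atoms gives $\|gf\|_{L^2}\ls K^{1/2}M^{1/4}N^{-1/2}\|f\|_{U^2}$, which is the assertion for regular $f$. We also have
\[
\|gf\|_{L^2}\le\|g\|_{L^2L^\infty}\|f\|_{L^\infty L^2}\ls K^{1/2}N^{-1/4}\|f\|_{L^\infty L^2}.
\]
The two constants differ by the factor $(N/M)^{1/4}$. So (F2) gives the general case with a loss $\log(2N/M)$.
\end{proof}

For three indices $\nu_1,\nu_2,\nu_3$ we write
\[
\un=\min\nu_i,\qquad\on=\max\nu_i,\qquad r=\un/\on,\qquad\ell=\log^3(2/r).
\]

\begin{proposition}\label{tri}
Let $f_i$ be blocks of indices $\nu_i$, and let $J=|\int_{\R^3}f_1f_2f_3|$.
\begin{itemize}
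\item[(a)] $J\ls r^{1/2}\ell$.
\item[(b)] If $f_j=\Pi_{\le K}f_j$ for some $j$, then $J\ls r^{1/2}(K/\on)^{1/2}$.
\item[(c)] If $f_j=\Pi_{\le K}f_j$ is a wave, then
\[
J\ls\rho\,\min\Big(1,\frac{K}{\nu_j\un^{1/2}}\Big)^{1/2}\qquad\text{with }\rho=r^{1/2}\ell.
\]
We may take $\rho=r\ell$ if $\on$ exceeds twice the second largest index. We may take $\rho=r^{1/2}$ if $\nu_3=\un$, $j\ne3$ and $f_3$ is regular.
\item[(d)] If $f_j=\one_IS(t)\phi$ is a wave with $|I|\le\eps\nu_j^{-2}$ and $\|\hat\phi\|_{L^1}\le\nu_j^{3/2}$, then $J\ls\eps^{1/4}r^{1/8}$.
\end{itemize}
\end{proposition}

\begin{proof}
If one factor has $|\xi|\ls M$ and one has $|\eta|\ls K$, then Cauchy--Schwarz in frequency gives
\begin{equation}\label{Bern}
\Big|\int f_1f_2f_3\,dx\,dy\Big|\ls(MK)^{1/2}\prod\|f_i(t)\|_{L^2}.
\end{equation}
In (d) we have $\|f_j\|_{L^2L^\infty}\ls(\eps\nu_j)^{1/2}$. If $\on$ exceeds twice the second largest index, the frequency supports force $J=0$ unless the block of index $\on$ is far. That situation therefore falls under Case 1.

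\emph{Case 1: some far block has index $\ge\on/4$.} Let $f',f''$ be the other two blocks, with indices $\nu'\le\nu''$. Then $\nu'\sim\un$ and $J\ls\on^{-1}\|f'f''\|_{L^2}$. Decompose $f'$ and $f''$ with the $P_M$ and sum the bounds of Lemma \ref{bil}. This gives (a) and (c) with $r\ell$ in place of $r^{1/2}\ell$ and of $\rho$, and $r\ell\ls r^{1/2}$. By \eqref{Bern} and \eqref{basic},
\[
J\ls(K\nu')^{1/2}\,\on^{-1}(\nu'')^{-1/2}(\nu')^{1/2},
\]
which gives (b). In (d) we get $J\ls\eps^{1/2}$, and we take the geometric mean with (a).

\emph{Case 2: all far blocks have index $<\on/4$.} Put $N=\on$. The two blocks of largest index, which we call high, are waves or near blocks of index $\ge N/2$. Apply $P_M$ to the third block, with $M\le\un$, and call the resulting integral $J_M$.

We claim that, in estimating $J_M$, we may assume the following: some factor of frequency $\sim N$, other than the wave $f_j$ of (c) and (d), has $L^2$ norm $\ls(MN)^{-1/2}$ on the time support of the integrand.

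For $M\le2$ this is \eqref{basic}. Otherwise let $L=MN^2/8$. By \eqref{res}, the integral vanishes if $Q_{\le L}$ is applied to all three factors. We may therefore assume that one factor carries $Q_{>L}$ and that the others carry $Q_{\le L}$ or nothing. The operator $Q_{\le L}$ preserves the $V_M$, $V_N$ and $U^2$ bounds. On a wave it acts by
\[
Q_{\le L}(\one_IS(t)\phi)=\int L\check q(Lt')\,\one_{I+t'}(t)S(t)\phi\,dt',
\]
which is an integral of waves with the same $\phi$ and the same length $|I|$.

Suppose that the factor carrying $Q_{>L}$ is not a wave. If it is the third block and $\un\le N/4$, it vanishes, since its modulation is at most $2M\un^2\le L$. So it has frequency $\sim N$, and by (F1) its $L^2$ norm is $\ls(N/L)^{1/2}\sim(MN)^{-1/2}$.

Suppose that it is a wave. It then equals $\int L\check q(Lt')(\one_I-\one_{I+t'})S(t)\phi\,dt'$. For each $t'$, the function $(\one_I-\one_{I+t'})S(t)\phi$ is a difference of two waves on intervals of length $\min(|t'|,|I|)$. On such an interval either high factor has $L^2$ norm $\ls(|t'|N)^{1/2}$, and we choose one different from $f_j$. Integrating in $t'$ again gives $(N/L)^{1/2}$. This proves the claim.

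The two remaining factors $f',f''$ have frequencies $\sim M$ and $\sim N$, and $J_M\ls(MN)^{-1/2}\|f'f''\|_{L^2}$. In (c) and (d), one of them is a wave with the same $\phi$ as $f_j$ and an interval that is no longer. Lemma \ref{bil} gives
\[
J_M\ls\Lambda(M/N)^{1/2},\qquad\text{and in (c)}\quad J_M\ls\Lambda(M/N)^{1/2}\Big(\frac K{\nu_jM^{1/2}}\Big)^{1/2}.
\]
Summing over $M\le\un$ proves (a) and (c). Under the last hypothesis of (c), either $M\sim N$, or the pair comes from $f_j$ and $P_Mf_3$. In both cases $\Lambda\ls1$.

For (b), \eqref{Bern} gives $J_M\ls(MK)^{1/2}(MN)^{-1/2}N^{-1/2}M^{1/2}$, and we sum in $M$. For (d) we have $J_M\ls\eps^{1/2}$. We take the geometric mean with the first bound for $J_M$ and sum.
\end{proof}

\section{Bilinear estimates}\label{s5}

Fix $(s_1,s_2)\in\cR$ with $s_1\le-\frac12$, and let $\theta=-\frac12-s_1\in[0,\frac12]$. Define
\[
s=\begin{cases}2\theta/3,&\theta\le3/8,\\2\theta-1/2,&3/8<\theta<1/2,\\s_2,&\theta=1/2,\end{cases}
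\qquad\kappa=\max(0,2\theta-\tfrac34),\quad a=\tfrac65\kappa,\quad b=\tfrac85\kappa.
\]
Then $b\le s\le s_2$ and $a\le\min(\theta,\frac3{10})$. If $\theta=\frac12$, then $s>\frac12$. Put $\cM=A^{\theta,s}+E^{a,b}$.

\begin{proposition}\label{main}
For $0\le\alpha\le\theta$,
\begin{align}
\|B(f,g)\|_{Z^\alpha}&\ls\|f\|_{E^\alpha}\|g\|_{\cM},\label{b1}\\
\|B(g,g')\|_{Z^{a,b}}&\ls\|g\|_{\cM}\|g'\|_{\cM}.\label{b2}
\end{align}
\end{proposition}

\begin{proof}
We expand the two inputs into blocks $f_1,f_2$ and use Proposition \ref{dual} with a regular test block $f_3$. Products of two blocks lie in $L^2$ by (F3), so this is legitimate for finite sums. The general case follows by passing to the limit. We must bound a trilinear form in three $\ell^2$ sequences, whose kernel $k$ is $J$ times the weights. By Schur's test, any kernel $\ls r^\epsilon$ in $(\nu_1,\nu_2,\nu_3)$ is admissible when $\epsilon>0$, and so is any kernel $\ls\on^{-\epsilon}$.

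We distinguish three configurations:
\begin{itemize}
\item[(I)] $\on$ exceeds twice the second largest index, so that $\rho=r\ell$;
\item[(II)] $\nu_3\sim\on$, with $\rho=r^{1/2}\ell$;
\item[(III)] $\nu_1\sim\nu_2\sim\on$ and $\nu_3=\un$, so that $\rho=r^{1/2}$.
\end{itemize}
In (III), a kernel $\ls\nu_3^{-\epsilon}$ is admissible by Cauchy--Schwarz in $\nu_1\sim\nu_2$.

\emph{Step 1: proof of \eqref{b1} for $g\in E^{a,b}$.} If $\theta\le\frac38$, then $a=b=0$, and part (a) of Proposition \ref{tri} gives $k=(\nu_1/\nu_3)^\alpha J\ls r^{1/8}\ell$. If $\theta>\frac38$, then $k=(\nu_1/\nu_3)^\alpha\nu_2^aK^{-b}J$ with $f_2=\Pi_Kf_2$. Since $0<a<b<\frac12$, parts (a) and (b) give
\[
\sum_Kk\ls\on^a\sum_KK^{-b}\min\big(\ell,(K/\on)^{1/2}\big)\ls\ell\,\on^{a-b}.
\]

\emph{Step 2: proof of \eqref{b1} for $g\in A^{\theta,s}$.} If $\theta=0$ this is contained in Step 1. Otherwise put $x=K/(\nu_2\un^{1/2})$. By (c),
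\[
k\ls\rho\,(\nu_1/\nu_3)^\alpha\,\nu_2^\theta K^{-s}\min(1,x)^{1/2}.
\]
For $0\le\gamma\le\min(\frac18,\frac12-\theta)$ we have
\begin{equation}\label{conf}
\rho\,(\nu_1/\nu_3)^\alpha(\nu_2/\un)^\gamma\ls\begin{cases}r^{1/4}&\text{in (I) and (II)},\\1&\text{in (III)}.\end{cases}
\end{equation}
If $\theta=\frac12$, then $\nu_2^\theta K^{-s}x^{1/2}=\un^{-1/4}K^{1/2-s}$, which is summable in $K$. We conclude by \eqref{conf} with $\gamma=0$.

If $0<\theta<\frac12$, then $0<s<\frac12$, $\theta\le\frac32s$, and $\gamma=\theta-s$ is allowed in \eqref{conf}. Moreover
\begin{equation}\label{wt}
\nu_2^\theta K^{-s}=(\nu_2/\un)^{\theta-s}\,\un^{\theta-3s/2}\,x^{-s}.
\end{equation}
So $k$ is bounded by the right side of \eqref{conf} times $\min(x^{1/2-s},x^{-s})$. In (I) and (II) we first sum in $K$. In (III) we have $x=K/(\nu_2\nu_3^{1/2})$. For fixed $\nu_2$ we apply Schur's test in $(K,\nu_3)$, and then Cauchy--Schwarz in $\nu_1\sim\nu_2$. This proves \eqref{b1}.

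The function $B(\Pi_Kf,\Pi_{\le K}g)$ has Fourier support in $|\eta|<4K$. So \eqref{b1} and Schur's test give, for $\beta>0$,
\begin{equation}\label{para}
\Big\|\sum_KB(\Pi_Kf,\Pi_{\le K}g)\Big\|_{Z^{\alpha,\beta}}\ls\|f\|_{E^{\alpha,\beta}}\|g\|_\cM.
\end{equation}
The same holds with $\Pi_{<K}$ in place of $\Pi_{\le K}$.

\emph{Step 3: proof of \eqref{b2} for $\theta\le\frac38$.} By \eqref{b1} with $\alpha=0$, only the case $g,g'\in A^{\theta,s}$ with $0<s\le\frac14$ remains. Let $x_i=K_i/(\nu_i\un^{1/2})$ for $i=1,2$. Apply (c) to both waves, and use \eqref{wt} with $\theta=\frac32s$. We obtain
\[
k\ls r^{1/2-s}\ell\,(x_1x_2)^{-s}\min(x_1,x_2)^{2s}\le r^{1/4}\ell\,\min(x_1/x_2,\,x_2/x_1)^s.
\]
Schur's test in $(K_1,K_2)$ concludes.

\emph{Step 4: proof of \eqref{b2} for $\theta>\frac38$.} By \eqref{para} with $(\alpha,\beta)=(a,b)$, we may assume that the input with the larger transverse frequency $K_1\ge K_2$ comes from $A^{\theta,s}$. We bound the transverse weight of the output by $CK_1^b$. Let $s'=2\theta-\frac12=\kappa+\frac14$, so that $b<s'\le\min(s,\frac12)$.

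Suppose that the second input comes from $E^{a,b}$. By (a), (b) and (c),
\[
k\ls r^{1/2}\ell\;\nu_1^\theta K_1^{b-s'}\,\nu_2^aK_2^{-b}\,\nu_3^{-a}\,\min\Big(1,\frac{K_2}{\on}\Big)^b\min\Big(1,\frac{K_1}{\nu_1\un^{1/2}}\Big)^{s'-b}.
\]
Summing over $K_1$ and $K_2$ gives at most
\[
C\log^5(2\on)\;r^{1/2-a}\,\on^{\theta-s'}\,\un^{(b-s')/2}=C\log^5(2\on)\;r^{\theta-a}\,\un^{-\kappa/5}\ls\on^{-\epsilon}.
\]

Suppose that the second input comes from $A^{\theta,s}$. Part (c), applied to $f_2$, gives
\[
k\ls K_1^{b-s}K_2^{1/2-s}\cdot\rho\,\nu_1^\theta\,\nu_2^{\theta-1/2}\,\un^{-1/4}\,\nu_3^{-a}.
\]
The first factor is summable over $K_1\ge K_2$, because $b<s$ and $b<2\kappa\le2s-\frac12$. The second is at most $\rho(\nu_1/\un)^\theta(\un/\nu_3)^a\un^{-\kappa/5}$. This is $\ls r^{1/2}\ell$ in (I), $\ls r^a\ell$ in (II), and $\ls\nu_3^{-\kappa/5}$ in (III).
\end{proof}

Let $\cZ$ consist of the elements of $Z^{\theta,s_2}\cap Z^{a,b}$ that vanish for $t<0$. Let $X$ consist of the elements of $A^{\theta,s_2}+\cZ$ that vanish for $t<0$, and let $X_T$ be the set of their restrictions to $[0,T]$. Then $X\subset E^{\theta,s_2}\cap\cM$. By \eqref{b2} and \eqref{para} (or \eqref{b1} if $s_2=0$),
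\begin{equation}\label{bX}
\|B(u,v)\|_\cZ\ls\|u\|_X\|v\|_X.
\end{equation}

\section{Proof of Theorem \ref{Th1}}\label{s6}

By \cite{Ko} we may assume $s_1\le-\frac12$. Note that $Z^{0,s_2}\subset Z^{\theta,s_2}\cap Z^{a,b}$.

\subsection{Existence}
By \eqref{emb}, $X\subset L^\infty H^{-1,s_2}\cap L^2H^{0,s_2}$. Interpolation and H\"older's inequality then give
\begin{equation}\label{small}
\|\one_{[0,T]}w\|_{L^2H^{-1/2,s_2}}\ls T^{1/4}\|w\|_X.
\end{equation}
Let $\delta>0$ be small, depending only on $(s_1,s_2)$. Every datum lies in a ball $\|\phi-\chi\|_{H^{s_1,s_2}}<\delta$ whose centre $\chi$ has compactly supported Fourier transform. Put $g=\one_{[0,T]}h_\chi$ with $T\le1$, and consider
\[
z=B(w,w)+B(g,g+2w)+\cL^{-1}\big(\one_{[0,T]}(g+w)\big),\qquad w=h_{\phi-\chi}+z.
\]
The function $g$ and its spatial derivatives are bounded in $L^2\cap L^\infty$. By \eqref{lin1} and \eqref{small}, the last two terms have $\cZ$ norm at most $C_\chi T^{1/4}(1+\|w\|_X)$ and Lipschitz constant at most $C_\chi T^{1/4}$.

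By Proposition \ref{free} and \eqref{bX}, the right side is therefore a contraction on the ball $\|z\|_\cZ\le\delta$ once $T=T(\chi)$ is small. It is a polynomial in $(\phi,z)$, so the fixed point is analytic in $\phi$. The function $u=g+w$ solves \eqref{Duh2} on $[0,T]$. It depends analytically on $\phi$ in $C([0,T];H^{s_1,s_2})\cap L^2([0,T];H^{0,s_2})$.

\subsection{Uniqueness}\label{uniq}
Let $u,u'\in X$ solve \eqref{Duh2} on $[0,T]$ with the same datum, and let $d=u-u'$. For $t\le T$ we have $d=B(u+u',d)+\cL^{-1}d$. So on this half-line $d$ agrees with an element of $Z^a$.

Truncating the block expansions, write $u+u'=v_1+v_2$, where $\|v_2\|_\cM$ is small and $v_1$ involves only finitely many indices. By Lemma \ref{Str} and (F1), $v_1\in L^4L^\infty$.

Suppose that $d=0$ for $t<t_0$. Let $I=[t_0,t_1]\subset[0,T]$, and let $d'\in Z^a$ agree with $d$ for $t\le t_1$. Then for $t\le t_1$,
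\[
d=B(v_2,d')+B(\one_Iv_1,d')+\cL^{-1}(\one_Id').
\]
By \eqref{b1} and \eqref{lin2}, the right side has $Z^a$ norm at most $\frac12\|d'\|_{Z^a}$, provided that $|I|$ is below a bound independent of $t_0$. Taking the infimum over $d'$ gives $d=0$ for $t\le t_1$. Finitely many steps cover $[0,T]$.

A smooth solution equals $h_\phi+\cL^{-1}(\one_{[0,T]}(u-uu_x))$ on $[0,T]$, so it lies in $X_T$ by \eqref{lin1}. The local solution maps therefore extend the smooth flow.

\subsection{Global existence}
Let $\phi_n\in H^\infty$ converge to $\phi$ in $H^{s_1,s_2}$. For some $T_0>0$ the solutions $u_n$ converge in $C([0,T_0];H^{s_1,s_2})\cap L^2([0,T_0];H^{0,s_2})$. Along a subsequence, $u_n(t_0)$ therefore converges in $H^{0,s_2}$ for some $t_0\in(0,T_0)$. By \cite{Ko}, this subsequence converges in $C([t_0,T];H^{0,s_2})$ for every $T>t_0$.

The limit $u$ belongs to $C([0,T];H^{s_1,s_2})\cap L^2([0,T]\times\R^2)$ and solves \eqref{Duh}. Its range is compact, so it is covered by finitely many of the balls used above. Composing finitely many local solution maps along $u$ gives an analytic extension of the smooth flow on $[0,T]$ to a neighbourhood of $\phi$. These extensions agree on overlaps, because $H^\infty$ is dense. \qed

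\section{Ill-posedness results}\label{s7}

In this section $\|\cdot\|$ denotes the norm of $H^{s_1,s_2}$. The pairs outside $\cR$ with $s_2\ge0$ fall into four cases:
\begin{itemize}
\item[(A)] $s_2=0$ and $s_1<-\frac12$;
\item[(B)] $0<s_2\le\frac14$ and $2s_1+3s_2<-1$;
\item[(C)] $\frac14<s_2<\frac12$ and $2s_1+s_2<-\frac32$;
\item[(D)] $s_2\ge\frac12$ and $s_1<-1$, or $(s_1,s_2)=(-1,\frac12)$.
\end{itemize}

\subsection{Two lemmas}
We say that $v$ solves the equation with error $R$ if
$v_t+v_{xxx}-v_{xx}+\partial_x^{-1}v_{yy}+vv_x=R$ in the Duhamel sense. If $u$ is a smooth solution and $v$ is smooth and real with $v(0)=u(0)$, the usual energy estimate on $[0,T]$ gives
\begin{equation}\label{en}
\|u-v\|_{L^\infty L^2}\le e^{T\|v_x\|_{L^\infty}}\|R\|_{L^1L^2}.
\end{equation}
This remains true if $-\partial_x^2$ is replaced by $-\mu\partial_x^2$ with $\mu>0$.

\begin{lemma}\label{copies}
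Norm inflation holds if there are nonzero real $\phi_n\in H^\infty$ and times $t_n\to0$ such that $\|\phi_n\|\to0$ and $\|u_n(t_n)\|/\|\phi_n\|\to\infty$.
\end{lemma}

\begin{proof}
Given $\eps$, take $n$ large and $k\in\mathbb N$ with $\eps/2<\sqrt k\|\phi_n\|<\eps$. Let $v=\sum_{j=1}^ku_n(t,x-jD,y)$, and let $u$ be the solution with datum $v(0)$. As $D\to\infty$, the error of $v$ tends to $0$ in $L^1L^2$. So $\|u(t_n)-v(t_n)\|_{L^2}\to0$ by \eqref{en}. Distant translates are asymptotically orthogonal, so $\|u(0)\|\to\sqrt k\|\phi_n\|$. Restricting to large bounded sets of frequencies, we also get $\liminf\|u(t_n)\|\ge\sqrt k\|u_n(t_n)\|$. This exceeds $1/\eps$ when $n$ is large.
\end{proof}

In the next lemma $X$ is the space associated with $(-\frac12,0)$, so that $X\subset A^0+Z^0$.

\begin{lemma}\label{stab}
Let $v\in C([0,T];H^\infty)$ solve the equation with error $R_1+\partial_xR_2$, where $R_i\in C([0,T];H^\infty)$. Suppose that $[0,T]$ is divided into consecutive intervals $I_1,\dots,I_n$ such that each operator
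\[
\cK_jf=2B(\one_{I_j}v,f)+\cL^{-1}(\one_{I_j}f)
\]
has norm at most $\frac12$ from $X$ to $\cZ$. Let $u$ be a smooth solution. If
\[
\eps:=\|u(0)-v(0)\|_{H^{-1/2,0}}+\|R_1\|_{L^1H^{-1/2,0}}+\|R_2\|_{L^2H^{-1/2,0}}\le\eps_0(n),
\]
then $\|u-v\|_{L^\infty([0,T];H^{-1/2,0})}\le C_n\eps$.
\end{lemma}

\begin{proof}
Put $\cK=\sum\cK_j$ and $e_0=h_{u(0)-v(0)}-\cL^{-1}\one_{[0,T]}(R_1+\partial_xR_2)$. By Proposition \ref{free} and \eqref{lin1}, $\|e_0\|_X\ls\eps$.

Since $\cK_jf$ vanishes before $I_j$, we have $\cK_i\cK_j=0$ for $i<j$. Hence $1-\cK=(1-\cK_1)\cdots(1-\cK_n)$, and this operator has an inverse on $\cZ$ of norm at most $2^n$. By \eqref{bX} and the contraction principle, the equation $e=e_0+\cK e+B(e,e)$ has a solution with $e-e_0\in\cZ$ and $\|e\|_X\le C_n\eps$. Then $v+e\in X_T$ solves \eqref{Duh} with datum $u(0)$. It equals $u$ by Section \ref{uniq}.
\end{proof}

\subsection{Case (A)}
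Let $q$ solve $q_t+q_{xxx}+qq_x=0$ with a real Schwartz datum $q_0\ne0$ whose Fourier transform vanishes near $0$. It is classical that $q$ stays in the Schwartz class, conserves $\|q\|_{L^2}$ and is bounded in $H^1$; see \cite{Ka}. By Duhamel's formula, $\partial_x^{-1}q\in C(\R;L^2)$. The identity
\[
\frac d{dt}\int\langle x\rangle q^2=\int\Big(-3\langle x\rangle'q_x^2+\langle x\rangle'''q^2+\tfrac23\langle x\rangle'q^3\Big)
\]
gives $\int|x|q^2\ls1+t$. For large $t$, small fixed $c$ and $c/2t\le|\xi|\le c/t$, it follows that
\[
|\hat q(t,\xi)|=\frac{|\xi|}2\Big|\int_0^te^{-it'\xi^3}\widehat{q^2}(t',\xi)\,dt'\Big|\gtrsim|\xi|t\sim1.
\]
Thus the $L^2$ norm of $|\xi|^{s_1}\hat q(t)$ on this band is $\gtrsim t^{-s_1-1/2}$.

Fix such a $t$. Let $\chi(y)$ equal $1$ for $|y|\le D$ and $0$ for $|y|\ge D+1$, with derivatives bounded uniformly in $D$. Let $\tilde u$ solve the equation with viscosity $\mu=1/N$ and datum $\chi q_0$. For that equation, $\chi q$ has the error
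\[
\chi''\partial_x^{-1}q+(\chi^2-\chi)qq_x-\mu\chi q_{xx}.
\]
By \eqref{en}, $\|\tilde u(t)-\chi q(t)\|_{L^2}\le C_t(1+D^{1/2}/N)$, whereas $\|\chi\|_{L^2}\sim D^{1/2}$.

The function $u(t',x,y)=N^2\tilde u(N^3t',Nx,N^2y)$ solves \eqref{KPB}. Take $D$ large depending on $t$, and let $N\to\infty$. Then
\[
\|u(0)\|\sim N^{s_1+1/2}D^{1/2}\to0,\qquad\|u(t/N^3)\|\gtrsim t^{-s_1-1/2}\|u(0)\|.
\]
Since $t$ is arbitrarily large, Lemma \ref{copies} applies.

\subsection{Case (B)}
Let $(\Xi,H)$ be the Fourier variables of $(X,Y)\in\R^2$. For $\psi\in H^\infty$, define $m=m(\psi)$ and $V(\psi)$ by
\[
\hat m=-\frac{\Xi^2}{3\Xi^2+H^2}\,\widehat{|\psi|^2},\qquad V(\psi)=m+\tfrac16|\psi|^2.
\]
Consider the damped Davey--Stewartson equation
\begin{equation}\label{DS}
\psi_\tau+\psi+3i\psi_{XX}-i\psi_{YY}+iV(\psi)\psi=0.
\end{equation}

\emph{Step 1: there are solutions $\psi\in C^1([0,\tau_0];H^\infty)$ for which}
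\[
G:=\big\||\partial_Y|^{s_2}\psi(\tau_0)\big\|_{L^2}\Big/\big\||\partial_Y|^{s_2}\psi(0)\big\|_{L^2}
\]
\emph{is arbitrarily large.} Set $\psi(\tau)=\lambda p^\lambda(\lambda^2\tau)$, with a fixed Gaussian datum $p_0$. The equation for $p^\lambda$ is \eqref{DS} with the three linear terms after $\psi_\tau$ multiplied by $\lambda^{-2}$.

For $\lambda=\infty$ the solution is $p=p_0e^{-i\tau V(p_0)}$, since $V$ is real and depends only on the modulus. The linear part generates contractions on $H^k$, and the nonlinearity satisfies the usual tame estimates on $H^k$ for $k\ge2$. By Gronwall's lemma, $p^\lambda$ exists on any given bounded interval for large $\lambda$, and converges there to $p$ in each $H^k$.

Since $V(p_0)$ is a nonzero element of $H^\infty$, we have $\|p_Y\|_{L^2}\gtrsim\tau$ and $\|p_{YY}\|_{L^2}\ls\tau^2$ for large $\tau$. The inequality
\[
\|p_Y\|_{L^2}^{2-s_2}\le\big\||\partial_Y|^{s_2}p\big\|_{L^2}\|p_{YY}\|_{L^2}^{1-s_2}
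\]
then gives $\||\partial_Y|^{s_2}p\|_{L^2}\gtrsim\tau^{s_2}$. This proves the assertion. From now on $\psi$ is fixed, constants may depend on it, and $N\to\infty$.

\emph{Step 2: an approximate solution.} Put
\[
\tau=N^2t,\quad X=N^{1/2}(x+3N^2t),\quad Y=N^{3/2}y,\quad\mathcal E=e^{i(Nx+N^3t)},
\]
so that $dx\,dy=N^{-2}dX\,dY$. On $0\le t\le T=\tau_0N^{-2}$ let $v=g+w$, where
\begin{align*}
g&=N^{3/2}\psi\,\mathcal E+\text{c.c.},\\
w&=Nm+\Big[\Big(\frac N6\psi^2+\frac{iN^{1/2}}6\partial_X(\psi^2)\Big)\mathcal E^2+\frac{N^{1/2}}{48}\psi^3\mathcal E^3+\text{c.c.}\Big].
\end{align*}
We truncate every profile to $|\Xi|\le N^{1/4}$, which changes it by $O(N^{-\infty})$. Below, $O(\cdot)$ refers to the $H^k$ norms of profiles, uniformly in $\tau$.

For $j\ne0$, the operator $\partial_t+\partial_x^3-\partial_x^2+\partial_x^{-1}\partial_y^2$ acts on the coefficient of $\mathcal E^j$ as
\begin{equation}\label{exp}
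i(j-j^3)N^3+3(1-j^2)N^{5/2}\partial_X+N^2\Big(\partial_\tau+j^2+3ij\partial_X^2-\frac ij\partial_Y^2\Big)+O(N^{3/2}).
\end{equation}
It maps $Nm$ to $N^{7/2}(3m_X+\partial_X^{-1}m_{YY})+N^3m_\tau+O(N^{5/2})$. On the other hand,
\begin{align*}
vv_x=N^{7/2}\partial_X|\psi|^2+\Big[&iN^{7/2}V(\psi)\psi\,\mathcal E+\big(iN^4\psi^2+\tfrac12N^{7/2}\partial_X(\psi^2)\big)\mathcal E^2\\
&+\tfrac i2N^{7/2}\psi^3\mathcal E^3+\text{c.c.}\Big]+\cdots,
\end{align*}
where the omitted terms are $O(N^3)$ on the nonzero harmonics and $O(N^{5/2})$ on the zero harmonic.

All terms of order $N^4$ and $N^{7/2}$ cancel, by \eqref{DS} and the choice of $w$. The nonzero harmonics have $|\xi|\ge N/2$. So the error $R_1$ of $v$ satisfies
\[
\|R_1\|_{L^1H^{-1/2,0}}\ls N^{-1/2}+\int_0^{\tau_0}\big\|\langle N^{1/2}\Xi\rangle^{-1/2}\,\widehat{m_\tau}\big\|_{L^2}\,d\tau\longrightarrow0
\]
by dominated convergence. In the same way, $\|w(t)\|_{H^{-1/2,0}}\to0$ for $t=0$ and $t=T$.

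\emph{Step 3: stability.} Divide $[0,T]$ into $n\geq4\tau_0$ equal intervals, and let $I=[t_0,t_1]$ be one of them. Since $|w|\ls N$, we have $\|\one_Iw\|_{L^2L^\infty}\ls n^{-1/2}$. By \eqref{exp} with $j=\pm1$, the function $\gamma(t)=S(-t)g(t)$ satisfies
\[
\|\gamma\|_{L^2}+N^{-2}\|\gamma'\|_{L^2}\ls N^{1/2},\qquad\|\hat\gamma\|_{L^1}+N^{-2}\|\hat\gamma'\|_{L^1}\ls N^{3/2}.
\]
Hence
\[
\one_Ig=\one_IS(t)\gamma(t_0)+\int_I\one_{[t',t_1]}(t)S(t)\gamma'(t')\,dt'
\]
is an integral, of bounded total weight, of waves of index $\sim N$. These waves satisfy the hypothesis of Proposition \ref{tri}(d) with $\eps\ls1/n$. Together with \eqref{lin2} and Proposition \ref{dual}, this shows that $\|\cK_j\|\ls n^{-1/4}$ uniformly in $N$.

Fix $n$ large. By Lemma \ref{stab}, the solution with datum $\phi=g(0)$ satisfies $\|u(T)-g(T)\|_{H^{-1/2,0}}\to0$.

\emph{Step 4: conclusion.} Let $\eps_N=N^{s_1+\frac12+\frac32s_2}$, which tends to $0$ in case (B). For $t\in\{0,T\}$,
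\[
\eps_N^{-1}\|g(t)\|\longrightarrow c\,\big\||\partial_Y|^{s_2}\psi(N^2t)\big\|_{L^2},
\]
with an absolute constant $c>0$. For fixed $D$, the part of $u(T)-g(T)$ with frequencies in $|\xi|\sim N$, $|\eta|\le DN^{3/2}$ has norm $o(\eps_N)$ in $H^{s_1,s_2}$. Letting $N\to\infty$ and then $D\to\infty$, we get $\liminf\|u(T)\|/\|\phi\|\ge G$. Lemma \ref{copies} applies.

\subsection{Cases (C) and (D)}
Let $u_1=W(t)\phi$ and $u_2=-\frac12\int_0^tW(t-t')\partial_x(u_1^2)\,dt'$. Then
\begin{equation}\label{u2}
\hat u_2(t,\zeta)=C\xi\,e^{it\omega-t\xi^2}\int\hat\phi(\zeta_1)\hat\phi(\zeta_2)\int_0^te^{t'(2\xi_1\xi_2+i\Omega)}\,dt'\,d\zeta_1.
\end{equation}
Take $\hat\phi=A\,\one_{[N,N+2]}(|\xi|)\,\hat g(\eta)$, where $\hat g\ge0$ is even and supported in $[-N,N]$. Let $\widetilde P$ be the projection on $\frac12\le\xi\le1$, so that $\widetilde Pu_1=0$. On this band $|\Omega|\ls N^2$ by \eqref{res}. For $T=cN^{-2}$ with $c$ small, the inner integral in \eqref{u2} therefore has real part $\ge T/2$. Thus
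\begin{equation}\label{low}
\|\phi\|\sim AN^{s_1}\|g\|_{H^{s_2}},\qquad\|\widetilde Pu_2(T)\|\gtrsim A^2N^{-2}\|g^2\|_{H^{s_2}}.
\end{equation}

In case (C), let $\tilde s_1=-\frac34-\frac12s_2>s_1$, so that $(\tilde s_1,s_2)\in\cR$. Take $\hat g=\one_{[-N,N]}$ and $A=\delta N^{-\tilde s_1-1/2-s_2}$. Then $\|\phi\|_{H^{\tilde s_1,s_2}}\sim\delta$, $\|\phi\|\to0$ and $\|\widetilde Pu_2(T)\|\gtrsim\delta^2$. By the analyticity in Theorem \ref{Th1}, $\|(u-u_1-u_2)(T)\|_{H^{\tilde s_1,s_2}}\ls\delta^3$. For a fixed small $\delta$ we get $\|u(T)\|\gtrsim\delta^2$, and Lemma \ref{copies} applies.

In case (D), take $A=N$, and fix $g\neq0$ with $\hat g$ bounded and compactly supported. In \eqref{u2} the kernel multiplying $\hat\phi(\zeta_1)\hat\phi(\zeta_2)$ is $\ls|\xi|/|\Omega|\ls N^{-2}$. Hence, with constants depending on $g$,
\[
\|\hat u_1\|_{L^1\cap L^2}\ls N,\qquad\|\hat u_2\|_{L^1\cap L^2}\ls1.
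\]
The function $v=u_1+u_2$ has the error $\partial_xR_2$ with $R_2=u_1u_2+\frac12u_2^2$. Since $u_1u_2$ has frequencies $|\xi|\ge N/2$, we get $\|R_2\|_{L^2([0,T];H^{-1/2,0})}\ls N^{-1/2}$. Since $|v|\ls N$, \eqref{lin2} shows that Lemma \ref{stab} applies with $n$ independent of $N$. So $u(T)-v(T)\to0$ in $H^{-1/2,0}$.

The Fourier support of $\widetilde Pv(T)$ lies in a fixed compact set. By \eqref{low},
\[
\liminf\|u(T)\|\gtrsim\|g^2\|_{H^{s_2}},\qquad\|\phi\|\ls N^{1+s_1}\|g\|_{H^{s_2}},
\]
with constants independent of $g$. This settles $s_1<-1$.

At $(-1,\frac12)$, take $\hat g=(\log D)^{-5/8}\langle\eta\rangle^{-1}\one_{|\eta|\le D}$. For $2\le|\eta|\le D/2$ we have $\hat g*\hat g\gtrsim(\log D)^{-5/4}\langle\eta\rangle^{-1}\log|\eta|$. Hence
\[
\|g\|_{H^{1/2}}\sim(\log D)^{-1/8},\qquad\|g^2\|_{H^{1/2}}\gtrsim(\log D)^{1/4}.
\]
Letting $D\to\infty$ completes the proof of part (1) of Theorem \ref{Th2}.

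\subsection{The case $s_2<0$}
A $C^2$ extension of the flow would imply $\|u_2(t)\|\ls\|\phi\|^2$ for all real $\phi\in H^\infty$ and $t\le T$. Fix a real $\phi\ne0$ whose Fourier transform is nonnegative, smooth and compactly supported in $1\le|\xi|\le2$. Fix $t$ so small that $\hat u_2(t)$ does not vanish identically on $|\xi|\ge1$.

Equation \eqref{KPB} is invariant under $u\mapsto u(t,x-cy-c^2t,y+2ct)$, and $u_2$ transforms in the same way. This transformation shifts $\eta$ by $-c\xi$. As $c\to\infty$, the transformed datum has norm $\sim c^{s_2}$, and its second iterate has norm $\gtrsim c^{s_2}$. So $c^{s_2}\ls c^{2s_2}$, which is impossible for $s_2<0$. This completes the proof of Theorem \ref{Th2}. \qed

\end{document}
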